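# Unique continuation for the fractional Laplacian from the binomial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covi, Mönkkönen and Railo proved that if $s$ is not an integer and both $u$ and $(-\Delta)^s u$ vanish on a nonempty open set, then $u=0$. We give a short, self-contained proof of their theorem for all the orders, dimensions and function spaces in their statement. The hypothesis kills every term in the binomial expansion of a real-analytic approximation of $u$. The proof uses no Carleman estimate, Kelvin transform, moment problem or density theorem.

## 1. Introduction

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $(-\Delta)^s u=\mathcal F^{-1}(|\xi|^{2s}\hat u)$. The space $H^{r,p}(\mathbb R^n)$ consists of the tempered distributions with $(1-\Delta)^{r/2}u\in L^p$, and $H^r=H^{r,2}$. The space $\mathscr O_C'(\mathbb R^n)$ of rapidly decreasing distributions consists of those whose Fourier transform is smooth, with polynomially bounded derivatives of every order $\ge0$. The open ball of radius $\rho$ about the origin is $B_\rho$.

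The following is the main theorem of [CMR], on which the uniqueness and approximation results of that paper rest.

**Theorem 1** ([CMR, Theorem 1.1]). *Let $n\ge1$, $r\in\mathbb R$ and $s\in\mathbb R\setminus\mathbb Z$. Assume that either*

* *$s>-n/4$ and $u\in H^r(\mathbb R^n)$, or*
* *$s>-n/2$ and $u\in H^{r,1}(\mathbb R^n)\cup\mathscr O_C'(\mathbb R^n)$.*

*If $u$ and $(-\Delta)^s u$ both vanish on a nonempty open set $V\subset\mathbb R^n$, then $u=0$.*

### Earlier proofs

**Carleman estimates.** Ghosh, Salo and Uhlmann [GSU, Theorem 1.2] proved the case $0<s<1$, using the Caffarelli–Silvestre extension [CS] and Rüland's Carleman estimates [Ru]. The proof in [CMR] reduces Theorem 1 to that result.

**Moments.** The original argument of M. Riesz [Ri], recalled in [GSU, Remark 4.2], applies the Kelvin transform and then shows that all moments of the transformed function vanish. A more recent method [FGKU], which also works on manifolds, combines heat kernel bounds, a moment problem in the time variable, and unique continuation for the heat equation.

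**Stone–Weierstrass.** The simplest earlier proof known to us is that of Berger and Schilling [BS, Section 2], for $0<s<1$. It was adapted to nonlinear equations by Prasad [P] and Grube [G]. Ilmavirta and Mönkkönen [IM] gave a related argument for Riesz potentials. After mollifying and writing the operator as an integral, this proof has three steps.

1. An induction on $m$ and the multi-index $\beta$ shows that the span of the derivatives of $|y|^{-n-2s}$ contains every $y^\beta|y|^{-n-2s-2m}$ with $|\beta|\le m$. It uses one identity for $\beta=0$ and another for $\beta\neq0$.
2. The Stone–Weierstrass theorem shows that these functions span a dense subspace on the complement of a ball.
3. Duality gives $u=0$.

### What is new

Our contribution is the proof of Lemma 2 below. Of the three steps above it keeps only the case $\beta=0$ of the first, which is the formula for the Laplacian of a power of $|y|$. These radial powers are exactly the terms of the binomial series of
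$$(t^2+|y|^2)^{-n/2-s}.$$
For $s>0$ this function is, after normalization, both real analytic and an approximate identity. The multi-index induction, the density theorem and the duality step are therefore replaced by one explicit series, the identity theorem and a limit under the integral sign. To our knowledge this proof has not appeared before.

Its ingredients are classical. Applying powers of $\Delta$ to the potential is part of Riesz's argument as presented in [GSU]. The kernel above is, up to normalization, the Poisson kernel of [CS], although we never use the equation it satisfies. Analyticity of the extension is also used in [GSU], after the Carleman estimate, or after a reflection when $s=1/2$. Expansions in the extension variable are standard in scattering theory on hyperbolic space [GZ].

Section 2 contains the whole proof and uses no result from these papers. Section 3 records a by-product.

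## 2. The proof

**Lemma 2.** *Let $a>n/2$ and $\delta>0$. Let $v$ be a bounded continuous function on $\mathbb R^n$ that vanishes on $B_{2\delta}$. For $b\ge a$ put*
$$F_b(x)=\int_{|y|\ge2\delta}\frac{v(y)}{|x-y|^{2b}}\,dy,\qquad x\in B_{2\delta}.$$
*If $F_a=0$ on $B_{2\delta}$, then $v=0$.*

*Proof.* Away from the origin,
$$\Delta|x|^{-2b}=2b(2b+2-n)\,|x|^{-2b-2}.\tag{1}$$
Differentiating under the integral gives $\Delta F_b=2b(2b+2-n)F_{b+1}$, and the constant is positive. Hence $F_{a+m}=0$ on $B_{2\delta}$ for all integers $m\ge0$.

Fix $0<t<\delta$ and set
$$U_t(x)=\int_{\mathbb R^n}\frac{v(y)}{(t^2+|x-y|^2)^{a}}\,dy,\qquad x\in\mathbb R^n.$$
If $x\in B_\delta$ and $v(y)\ne0$, then $|x-y|>\delta>t$. The binomial series of $(1+t^2/|x-y|^2)^{-a}$ therefore converges uniformly in such $y$, and
$$U_t(x)=\sum_{m=0}^\infty\binom{-a}{m}t^{2m}F_{a+m}(x)=0\qquad(x\in B_\delta).$$

The function $U_t$ is real analytic on $\mathbb R^n$. Indeed, for $z=x+i\eta\in\mathbb C^n$ with $|\eta|<t/2$,
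$$\operatorname{Re}\Big(t^2+\sum_j(z_j-y_j)^2\Big)=t^2+|x-y|^2-|\eta|^2\ \ge\ \tfrac12t^2+|x-y|^2 .$$
So the integrand, defined with the principal power, is holomorphic in $z$ and is $O((1+|y|)^{-2a})$ locally uniformly in $z$. By the identity theorem, $U_t=0$ on all of $\mathbb R^n$.

Finally, for every $x$, dominated convergence gives
$$0=t^{2a-n}U_t(x)=\int\frac{v(x+tw)}{(1+|w|^2)^a}\,dw\ \longrightarrow\ v(x)\int\frac{dw}{(1+|w|^2)^a}\qquad(t\downarrow0).$$
Thus $v=0$. ∎

*Proof of Theorem 1.* In every case $\hat u$ is a function, and
$$(1+|\xi|^{2s})\,(1+|\xi|)^{-N}\,\hat u\in L^1(\mathbb R^n)\quad\text{for some }N.\tag{2}$$
For $u\in H^r$ this follows from the Cauchy–Schwarz inequality and $4s>-n$. In the other cases $\hat u$ is polynomially bounded and $2s>-n$. This is all we use about the function spaces.

**Smoothing.** After a translation, $B_{3\delta}\subset V$ for some $\delta>0$. Since $s\notin\mathbb Z$, there are integers $j,k\ge0$ with $\sigma:=s+j-k\in(0,1)$. Take $\varphi\in C_c^\infty(B_\delta)$ and put
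$$v=\big((-\Delta)^k\varphi\big)*u,\qquad\text{so that}\qquad \hat v=|\xi|^{2k}\hat\varphi\,\hat u .$$
By (2), $(1+|\xi|^2)\hat v\in L^1$, so $v$ is bounded and continuous. Comparing Fourier transforms gives
$$(-\Delta)^\sigma v=\big((-\Delta)^j\varphi\big)*(-\Delta)^s u .$$
Hence $v$ and $(-\Delta)^\sigma v$ both vanish on $B_{2\delta}$.

**The integral formula.** By rotation and scaling,
$$\int\frac{1-\cos(y\cdot\xi)}{|y|^{n+2\sigma}}\,dy=c\,|\xi|^{2\sigma},\qquad 0<c<\infty .$$
Multiply by $(2\pi)^{-n}e^{ix\cdot\xi}\hat v(\xi)$ and integrate in $\xi$. Fubini's theorem applies because $1-\cos\ge0$ and $|\xi|^{2\sigma}\hat v\in L^1$. At any point $x$ near which $v$ vanishes, we obtain the usual formula
$$c\,(-\Delta)^\sigma v(x)=-\int\frac{v(x+y)+v(x-y)}{2|y|^{n+2\sigma}}\,dy=-\int\frac{v(y)}{|x-y|^{n+2\sigma}}\,dy.\tag{3}$$

**Conclusion.** Lemma 2 with $a=n/2+\sigma$ now gives $v=0$. So $\hat\varphi\,\hat u=0$ almost everywhere, for each $\varphi\in C_c^\infty(B_\delta)$. Letting $\varphi$ run through a sequence of mollifiers, so that $\hat\varphi\to1$ pointwise, we get $u=0$. ∎

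## 3. A by-product: growth at infinity and vanishing at one point

This section is not needed for Theorem 1. It shows that for positive orders the same argument works under weaker hypotheses.

Let $s>0$ be a non-integer and put $a=n/2+s$. Let $L_s$ be the space of measurable $f$ with $\int|f(y)|(1+|y|)^{-2a}\,dy<\infty$. Let $\mathcal D_s'$ be the space of finite sums $u=\sum_\alpha\partial^\alpha f_\alpha$ with $f_\alpha\in L_s$. It contains $H^{r,p}$ for all $r\in\mathbb R$ and $1\le p\le\infty$, since $L^p\subset L_s$ and $H^{r,p}\subset(1-\Delta)^ML^p$ for large integers $M$.

For $\psi\in C_c^\infty(\mathbb R^n)$, formula (3) with $\sigma=s-\lfloor s\rfloor$, followed by $\lfloor s\rfloor$ applications of (1), gives
$$(-\Delta)^s\psi(y)=c_s\int\frac{\psi(x)}{|x-y|^{2a}}\,dx\qquad(y\notin\operatorname{supp}\psi),\tag{4}$$
with $c_s\ne0$. Thus the smooth function $(-\Delta)^s\psi$ and all its derivatives are $O((1+|y|)^{-2a})$. For $u\in\mathcal D_s'$ we can therefore make the usual definition by duality:
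$$\langle(-\Delta)^su,\psi\rangle=\sum_\alpha(-1)^{|\alpha|}\int f_\alpha\,\partial^\alpha(-\Delta)^s\psi\,dy .$$
The right side equals $\lim_{R\to\infty}\langle u,\chi(\cdot/R)(-\Delta)^s\psi\rangle$ for any $\chi\in C_c^\infty$ equal to $1$ near $0$. So it does not depend on the representation of $u$.

**Theorem 3.** *Let $s>0$ be a non-integer, and let $u\in\mathcal D_s'$ vanish near $x_0$. Then $(-\Delta)^su$ is real analytic near $x_0$. If it vanishes to infinite order at $x_0$, then $u=0$.*

*Proof.* Lemma 2 remains true for continuous $v\in L_s$. All the kernels in its proof are $O((1+|y|)^{-2a})$ on the support of $v$, so only the final limit needs a change. For that limit, write $v=v_1+v_2$, where $v_1$ is continuous with compact support and $v_2$ vanishes near $x$. The contribution of $v_2$ to $t^{2a-n}U_t(x)$ is $O(t^{2a-n})$, which tends to zero.

Now take $x_0=0$. Choose $\chi\in C_c^\infty$ supported in an open set where $u$ vanishes, with $\chi=1$ on some ball $B_{6\delta}$. Since $u=(1-\chi)u$, the Leibniz rule allows us to assume that every $f_\alpha$ vanishes on $B_{6\delta}$. By (4) and Fubini's theorem, on $B_{3\delta}$ we have
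$$(-\Delta)^su=c_s\sum_\alpha\partial^\alpha G_\alpha,\qquad G_\alpha(x)=\int\frac{f_\alpha(y)}{|x-y|^{2a}}\,dy .$$
Each $G_\alpha$ extends holomorphically to $\{x+i\eta:|x|<3\delta,\ |\eta|<\delta\}$, because $|x-y|^2-|\eta|^2\ge\frac12|x-y|^2$ there whenever $|y|\ge6\delta$. This proves analyticity.

If $(-\Delta)^su$ vanishes to infinite order at $0$, it therefore vanishes on $B_{3\delta}$. For $\varphi\in C_c^\infty(B_\delta)$, the function
$$v=\varphi*u=\sum_\alpha(\partial^\alpha\varphi)*f_\alpha$$
is continuous, lies in $L_s$ and vanishes on $B_{2\delta}$. On that ball, Fubini's theorem gives
$$F_a=\sum_\alpha(\partial^\alpha\varphi)*G_\alpha=c_s^{-1}\,\varphi*(-\Delta)^su=0 .$$
By the lemma, $\varphi*u=0$ for every such $\varphi$. Hence $u=0$. ∎

Theorem 3 gives positive answers to Questions 7.1 and 7.3 of [CMR]. We claim no priority for these answers. The $H^{r,p}$ result on open sets is due to Kar, Railo and Zimmermann [KRZ, Theorem 2.2]. For $0<s<1$, the class $L_s$ is treated in [UZ, Theorem 3.1] and also appears in [P]. Conditions at a single point appear in [IM] and [G].
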